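\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\newcommand{\spv}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title{A nonsymmetric AFLT extension of the\\ Habsieger-Kadell $q$-Morris identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We insert two Macdonald polynomials into the Habsieger-Kadell $q$-Morris identity, an arbitrary nonsymmetric one and an arbitrary partially symmetric one with a plethystic shift, and show that the constant term is still a product. The formula contains both the identity of Xin and Zhou and the AFLT type $q$-Morris identity. We extend it to arbitrary subsets of the variables, and prove that the exponents $b,\dots,b,b+1,\dots,b+1$ cannot be replaced by any other pattern.
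\end{abstract}

\section{Introduction}

The $q$-Morris identity is the constant term form of Askey's $q$-Selberg integral. It was conjectured by Morris \cite{Morris} and proved by Habsieger \cite{Habsieger} and Kadell \cite{Kadell88}. Write $(z)_m=(z;q)_\infty/(zq^m;q)_\infty$ for $m\in\mathbb Z$, so that $1/(q)_m=0$ for $m<0$, and let $\chi(S)\in\{0,1\}$ be the truth value of $S$. Throughout, $a,b\geqslant0$, $k,n\geqslant1$ and $0\leqslant l\leqslant n$ are integers, $\CT$ is the constant term in $x=(x_1,\dots,x_n)$, and
\[
\Delta=\prod_{1\leqslant i<j\leqslant n}\Big(\frac{x_i}{x_j}\Big)_k\Big(\frac{qx_j}{x_i}\Big)_k,
\qquad
W_l=\prod_{i=1}^n\Big(\frac1{x_i}\Big)_a(qx_i)_{b+\chi(i>n-l)}.
\]

\begin{thm}[Kadell, Xin-Zhou]\label{t-XZ}
For $0\leqslant m,l<n$,
\[
(-1)^m\CT x_1\cdots x_m\,W_l\,\Delta=\prod_{i=0}^{n-1}
\frac{(q)_{a+b+ik+\chi(i\geqslant n-l)}(q)_{(i+1)k}}
{(q)_{a+ik-\chi(i<m)}(q)_{b+ik+\chi(i\geqslant n-m-l)+\chi(i\geqslant 2n-m-l)}(q)_k}.
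\]
\end{thm}

The case $m=l=0$ is the $q$-Morris identity, and we denote its value by $M$. Kadell \cite{Kadell88}, building on Aomoto \cite{Aomoto}, proved the case $m+l\leqslant n$. Xin and Zhou \cite{XZ} removed this restriction. They absorb the monomial into the $q$-shifted factorials and use one more variable $x_0$, which we set to $1$.

The $q$-Morris identity has since been extended in two directions. One direction changes $\Delta$ and leads to the Baker-Forrester identities \cite{KNPV,ZhouBF}. The other inserts Macdonald polynomials. Marshall \cite{Marshall} inserted one nonsymmetric polynomial. Albion, Rains and Warnaar \cite{ARW} inserted two symmetric ones, which gives a $q$-analogue of the integral of Alba, Fateev, Litvinov and Tarnopolskiy (AFLT) \cite{AFLT}; Zhou \cite{ZhouAFLT} gave a constant term proof. Huang, Jiang and Zhou \cite{HJZ} recently combined the two directions. In all these identities with Macdonald polynomials, every variable carries the same exponent $b$.

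In this paper we show that Theorem \ref{t-XZ} is the lowest case of an identity with two arbitrary polynomials, neither of them symmetric in general. Let $t=q^k$ and $\rho=\rho_n=(1,t,\dots,t^{n-1})$. For $\lambda\in\mathbb Z^n$ let $E_\lambda(x;q,t)$ be the monic nonsymmetric Macdonald polynomial, in the convention of \cite{Marshall}, and put
\[
F_\lambda(x)=E_{-\lambda}(x^{-1};q^{-1},t^{-1}),\qquad
d_i=\#\{j<i\mid\lambda_j\leqslant\lambda_i\}+\#\{j>i\mid\lambda_j<\lambda_i\}.
\]
The $F_\lambda$ form a basis of the Laurent polynomials, and $F_{(1^m,0^{n-m})}=x_1\cdots x_m$.

An \emph{$l$-partition} is a sequence $\mu=(\mu_1,\mu_2,\dots)$ of nonnegative integers in which $(\mu_{l+1},\mu_{l+2},\dots)$ is a partition. Let $P_\mu[y_1,\dots,y_l\mid Y]$ be the $l$-symmetric Macdonald polynomial of Lapointe \cite{Lapointe,CL}. It is a polynomial in $y_1,\dots,y_l$ and a symmetric function of the alphabet $Y$, homogeneous of total degree $|\mu|$. In plethystic notation, put
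\[
\hP_\mu(x)=P_\mu\big[qx_{n-l+1},\dots,qx_n\bigm| x_1+\cdots+x_{n-l}+\Theta\big],
\qquad \Theta=\frac{q^{k-b-1}-q^a}{1-q^k}.
\]
Thus $\Theta$ adds $(q^{j(k-b-1)}-q^{ja})/(1-q^{jk})$ to the $j$-th power sum.

Given an $l$-element set $J\subseteq\{1,\dots,n\}$ and $0\leqslant i\leqslant n$, add $1$ to each of the first $|J\cap[1,i]|$ entries of $\mu$ and sort the result into a partition $\kappa^{(i)}$. Define
\begin{multline*}
M_J(\lambda,\mu)=F_\lambda(q^a\rho)\,\hP_\mu(q^a\rho)
\prod_{i=1}^n\frac{(q)_{a+b+(i-1)k+\chi(i>n-l)}\,(q)_{ik}\,(q^{-a-(n-1-d_i)k})_{\lambda_i}}
{(q)_{a+(i-1)k}\,(q)_{b+d_ik+\lambda_i+\kappa^{(i)}_1}\,(q)_k}\\
\times\prod_{i=1}^n\prod_{j\geqslant1}
\Big(q^{b+1+(d_i-j)k+\lambda_i+\kappa^{(i)}_{j+1}}\Big)_{\kappa^{(i-1)}_j-\kappa^{(i)}_{j+1}}.
\end{multline*}
The first two factors are explicit products as well; see Remark \ref{r-eval}.

\begin{thm}\label{t-main}
Let $J_0=\{n-l+1,\dots,n\}$. For every $\lambda\in\mathbb Z^n$ and every $l$-partition $\mu$,
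\[
\CT F_\lambda\,\hP_\mu\,W_l\,\Delta=M_{J_0}(\lambda,\mu).
\]
\end{thm}

To recover Theorem \ref{t-XZ}, take $\mu=0$ and $\lambda=(1^m,0^{n-m})$. The double product is then $1$, $\kappa_1^{(i)}=\chi(i>n-l)$, and $(d_1,\dots,d_n)=(n-m,\dots,n-1,0,\dots,n-m-1)$. The case $l=0$, $\mu=0$ is Marshall's identity, and the case $l=0$ gives the AFLT type identity of \cite{ARW,ZhouAFLT} on symmetrizing $F_\lambda$. If $l=n$ and $a+b+1=k$, then $\hP_\mu=q^{|\mu|}E_\mu$ for $\mu\in\mathbb N^n$, and we obtain a nonsymmetric form of the Hua-Kadell integral \cite{Kadell93}.

The $l$ distinguished variables may be placed anywhere. Let $s_i$ interchange $x_i$ and $x_{i+1}$, and let
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1).
\]
For $J=\{p_1<\cdots<p_l\}$ put $T_J=(T_{p_1-1}\cdots T_1)(T_{p_2-1}\cdots T_2)\cdots(T_{p_l-1}\cdots T_l)$, and let
\[
R_\mu=\prod_{i=1}^l(q^a-x_i)\cdot P_\mu[x_1,\dots,x_l\mid x_{l+1}+\cdots+x_n+\Theta].
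\]

\begin{thm}\label{t-subset}
For all $J$, $\lambda$ and $\mu$,
\[
\CT F_\lambda\,(T_JR_\mu)\,W_0\,\Delta=q^{\sum_{i\in J}(\lambda_i+d_ik)-\binom l2k}\,M_J(\lambda,\mu).
\]
\end{thm}

For $\mu=0$ we have simply $T_JR_0=\prod_{j}(q^{a+(p_j-j)k}-x_{p_j})$. With $\lambda=(1^m,0^{n-m})$ this is a $q$-analogue of the extension of Aomoto's integral to overlapping sets of factors $x_i$ and $1-x_i$ \cite[Section 8.3]{AAR}. The Selberg integral corresponding to the whole theorem is Corollary \ref{c-Selberg}.

One would like to allow an arbitrary exponent $b+v_i$ for each $x_i$. We show that this is impossible even for $\lambda=0$ and $\mu=0$. For $v\in\mathbb N^n$ the ratio
\[
C_v=\frac1M\CT\prod_{i=1}^n\Big(\frac1{x_i}\Big)_a(qx_i)_{b+v_i}\cdot\Delta
\]
is a rational function of $q,q^k,q^a,q^b$ by Lemma \ref{l-L}. We say that it \emph{factors} if it is an element of $\mathbb Q(q,q^k)$ times a product of integer powers of $q^a$, $q^b$ and of binomials $1-\theta q^{ia+jb}$, where $i,j\in\mathbb Z$ and $\theta\in\mathbb Q(q,q^k)$.

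\begin{thm}\label{t-converse}
The function $C_v$ factors if and only if $v_1\leqslant v_2\leqslant\cdots\leqslant v_n\leqslant v_1+1$.
\end{thm}

So the weights $W_l$ are the only ones of this form that admit a product formula. We do not classify the weights in which $a$ also varies with $i$.

As in \cite{XZ}, we use polynomiality to reduce the problem to special values of a parameter. Our special values are $q^{a+b+1}=t^{N-n+1}$ for large $N$. There we combine a Cauchy kernel with the duality of Macdonald polynomials, an idea used by Warnaar \cite{Warnaar} in the symmetric case. Up to a monomial and a change of variables, the kernel is that of Concha and Lapointe \cite{CL}, which extends the one of Mimachi and Noumi \cite{MN}. We prove what we need about it directly, by a calculus of words that resembles the Dyck path algebra of Carlsson and Mellit \cite{CM}.

Section \ref{s-proof} reduces Theorem \ref{t-main} to three lemmas, which are proved in Sections \ref{s-L}, \ref{s-kernel} and \ref{s-special}. Theorems \ref{t-subset} and \ref{t-converse} are proved in Sections \ref{s-subset} and \ref{s-converse}.

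\section{Proof of the main theorem}\label{s-proof}

From now on $r=n-l$, and $t,A,B$ are indeterminates. To \emph{specialize} means to set $t=q^k$, $A=q^a$ and $B=q^{b+1}$. Accordingly we read $\Theta$ as $(t/B-A)/(1-t)$, and $q^a$ in $R_\mu$ as $A$. Let
\begin{gather*}
\spv\lambda=(q^{\lambda_1}t^{d_1},\dots,q^{\lambda_n}t^{d_n}),\qquad
(\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}),\\
U_i=t^{n-i}T_i^{-1}\cdots T_{n-1}^{-1}\,\omega\,T_1\cdots T_{i-1},\qquad
Z_i=t^{n-i}T_{i-1}\cdots T_1\,\omega^{-1}\,T_{n-1}^{-1}\cdots T_i^{-1}.
\end{gather*}
The operator $T_i$ commutes with multiplication by functions symmetric in $x_i,x_{i+1}$. It satisfies $T_i1=t$, $T_ix_i=x_{i+1}$ and $\omega T_{i+1}=T_i\omega$, and
\begin{equation}\label{e-rho}
(T_if)(\rho)=tf(\rho).
\end{equation}
For a block of consecutive variables, the \emph{symmetrizer} $\cS$ is the idempotent in the corresponding Hecke algebra with $\cS T_i=T_i\cS=t\cS$.

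We use the following standard facts; see \cite[Sections 2, 3]{Marshall}, \cite[Sections 2, 4]{CL}, and, for (e), \cite{Cherednik} or \cite[Chapter 5]{Macdonald}. The Cherednik operators of \cite{Marshall} are the $Z_i^{-1}$. The statements about $U$ and $F$ follow from those about $Z^{-1}$ and $E$ by inverting $x,q,t$, which fixes $\omega$ and inverts $T_i$.
\begin{enumerate}
\item[(a)] The $U_i$ commute, the $Z_i$ commute, $U_iF_\lambda=\spv\lambda_iF_\lambda$ and $Z_iE_\lambda=\spv{-\lambda}_iE_\lambda$.
\item[(b)] $T_iU_iT_i=tU_{i+1}$, and $T_i(f(U)g)=(T_if)(U)g$ whenever $g$ is symmetric in $x_i,x_{i+1}$. The same holds for $Z$.
\item[(c)] $x_n\omega E_\lambda=q^{\lambda_1}E_{(\lambda_2,\dots,\lambda_n,\lambda_1+1)}$ and $x_n^{-1}\omega F_\lambda=q^{\lambda_1}F_{(\lambda_2,\dots,\lambda_n,\lambda_1-1)}$. If $\lambda_i>\lambda_{i+1}$, then
$F_{s_i\lambda}=\big(T_i+\frac{1-t}{1-\spv\lambda_i/\spv\lambda_{i+1}}\big)F_\lambda$.
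\item[(d)] $F_\lambda$ is homogeneous of degree $|\lambda|=\sum\lambda_i$ and unitriangular in the monomials. The coefficients of $F_\lambda$ and $P_\mu$ have no pole at $t=q^k$, and $F_\lambda(\rho)$ does not vanish there.
\item[(e)] (Duality) $E_\lambda(\spv{-\nu})/E_\lambda(\rho)$ is symmetric in $\lambda$ and $\nu$, and so is $F_\lambda(\spv\nu)/F_\lambda(\rho)$. By (a), for every Laurent polynomial $g$,
\begin{equation}\label{e-dual}
(F_\lambda(U)g)(\rho)=F_\lambda(\rho)\,g(\spv\lambda),\qquad
(E_\nu(Z)g)(\rho)=E_\nu(\rho)\,g(\spv{-\nu}).
\end{equation}
\item[(f)] If $N\geqslant l$ and $\mu_j=0$ for $j>N$, then $P_\mu[y_1,\dots,y_l\mid y_{l+1}+\cdots+y_N]$ is a nonzero multiple of $\cS E_{(\mu_1,\dots,\mu_N)}(y)$, where $\cS$ acts on $y_{l+1},\dots,y_N$.
\end{enumerate}

Define a linear functional $\cL$ on Laurent polynomials over $\mathbb Q(q,t,A,B)$ by
\begin{equation}\label{e-L}
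\cL(F_\lambda)=F_\lambda(A\rho)\prod_{i=1}^n\frac{(t^{d_i+1-n}/A)_{\lambda_i}}{(Bt^{d_i})_{\lambda_i}}.
\end{equation}
Our first lemma is essentially the identity of Marshall \cite[Section 4]{Marshall}.

\begin{lem}\label{l-L}
If the coefficients of $f$ can be specialized, then so can $\cL(f)$, and after specialization $\CT fW_0\Delta=M\cL(f)$.
\end{lem}

Introduce new parameters and a series
\[
z=q/B,\qquad w=ABt^{n-1},\qquad c=t^{1-n}/B,\qquad
G(x)=\prod_{i=1}^n\frac{(zw/x_i)_\infty}{(z/x_i)_\infty}.
\]
We work with Laurent series in $z$ whose coefficients are Laurent polynomials in $x$ over $\mathbb Q(q,t,w)$. Operators act coefficientwise. From $cw=A$ and
\begin{equation}\label{e-flip}
(uq^{-m})_m=(-u)^mq^{-\binom{m+1}2}(q/u)_m
\end{equation}
we see that \eqref{e-L} reads $\cL(F_\lambda)=F_\lambda(c\rho)G(\spv\lambda)/G(\rho)$. Hence $\cL(f)=(f(cU)G)(\rho)/G(\rho)$ for all $f$, by \eqref{e-dual}. Define the transform $f^\vee=G^{-1}\cdot(f(cU)G)$. A second use of \eqref{e-dual} gives
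\begin{equation}\label{e-transform}
\cL(F_\lambda f)=\cL(F_\lambda)\,f^\vee(\spv\lambda).
\end{equation}
We shall prove that the transform of $f_\mu=\hP_\mu\prod_{i>r}(1-Bx_i)$ is
\begin{equation}\label{e-goal}
f_\mu^\vee=\hP_\mu(A\rho)\prod_{j=0}^{l-1}(1-wt^{-j})\cdot\Phi_{J_0},
\qquad\text{where}\quad
\Phi_J=\prod_{i=1}^n\prod_{j\geqslant1}\frac{(Bx_it^{-j})_{\kappa_j^{(i-1)}}}{(Bx_it^{1-j})_{\kappa_j^{(i)}}}.
\end{equation}

The tool is a kernel in $x$ and $y=(y_1,\dots,y_N)$, where $N>n$. Put $s=N-l$, $u_{ij}=zy_j/x_i$ and $\epsilon_{ij}=\chi(j>s\text{ and }j-s\geqslant i-r)$, and let
\begin{equation}\label{e-K}
K_l(x,y)=\prod_{j=1}^lu_{r+j,s+j}\prod_{i=1}^n\prod_{j=1}^N
\frac{(q^{\epsilon_{ij}}tu_{ij})_\infty}{(q^{\epsilon_{i+1,j}}u_{ij})_\infty}.
\end{equation}
On such series $U_1,\dots,U_n$ act in $x$, and $Z_1,\dots,Z_N$ act in $y$.

\begin{lem}[Kernel Lemma]\label{l-kernel}
\emph{(i)} If $Q(y)$ is a polynomial symmetric in $y_1,\dots,y_s$, then
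\[
Q(t^n,\dots,t^{N-1},U_1,\dots,U_n)K_l=Q(Z_1,\dots,Z_N)K_l.
\]
\emph{(ii)} For $w=t^N$,
\[
\prod_{i>r}(1-t^{n-1}U_i^{-1})\,G=(t^n/w)^l\prod_{j=0}^{l-1}(1-wt^{-j})\cdot K_l(x,\rho_N).
\]
\end{lem}

\begin{lem}\label{l-special}
If $N>n$ and $\mu_j=0$ for $j>N$, then \eqref{e-goal} holds at $w=t^N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t-main}]
On both sides of \eqref{e-goal}, the coefficient of each power of $z$ is a polynomial in $w$. By Lemma \ref{l-special} the two sides agree at infinitely many $w$, so \eqref{e-goal} holds identically. By \eqref{e-transform},
\[
\cL(F_\lambda f_\mu)=\cL(F_\lambda)\,\hP_\mu(A\rho)\prod_{i>r}(1-ABt^{i-1})\cdot\Phi_{J_0}(\spv\lambda).
\]
Since $\kappa^{(i)}$ exceeds $\kappa^{(i-1)}$ by at most one box, $\kappa_j^{(i-1)}\geqslant\kappa_{j+1}^{(i)}$. So for any $J$ we may cancel the $(j+1)$-st denominator of $\Phi_J$ into its $j$-th numerator:
\begin{equation}\label{e-cancel}
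\frac{\Phi_J(\spv\lambda)}{\prod_i(Bt^{d_i})_{\lambda_i}}
=\prod_{i=1}^n\frac{\prod_{j\geqslant1}\big(Bt^{d_i-j}q^{\lambda_i+\kappa^{(i)}_{j+1}}\big)_{\kappa_j^{(i-1)}-\kappa^{(i)}_{j+1}}}{(Bt^{d_i})_{\lambda_i+\kappa_1^{(i)}}}.
\end{equation}
Every factor can now be specialized. Apply Lemma \ref{l-L}, noting that $f_\mu W_0=\hP_\mu W_l$ and that $(d_1,\dots,d_n)$ is a permutation of $(0,\dots,n-1)$. The result is $M_{J_0}(\lambda,\mu)$.
\end{proof}

\section{The rational characterization}\label{s-L}

In this section all parameters are specialized, and $L(f)=M^{-1}\CT fW_0\Delta$. The product $\Delta\cdot(tx_i-x_{i+1})/(x_i-x_{i+1})$ is a Laurent polynomial symmetric in $x_i,x_{i+1}$. Therefore
\begin{equation}\label{e-adjoint}
L\big((T_if)g\big)=L\big(f(T_ig)\big),\qquad\text{and in particular}\quad L(T_if)=tL(f).
\end{equation}
The operator $\omega$ preserves constant terms, and direct substitution gives
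\begin{equation}\label{e-rotate}
\omega\Delta=\Delta,\qquad \omega\big((A-x_1)W_0\big)=(1-Bx_n)W_0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l-L}]
The right side of \eqref{e-L} has no pole under specialization. By (d), it suffices to treat $f=F_\lambda$. Put $\tilde F_\lambda=F_\lambda/F_\lambda(\rho)$ and $\ell_\lambda=L(\tilde F_\lambda)$. By (c), \eqref{e-rho} and \eqref{e-adjoint}, $\ell_\lambda$ is invariant under permutations of $\lambda$. Also $\ell_0=1$, by the $q$-Morris identity.

Let $\lambda'=(\lambda_2,\dots,\lambda_n,\lambda_1-1)$ and $\xi=\spv\lambda_1$, so that $\spv{\lambda'}=(\spv\lambda_2,\dots,\spv\lambda_n,\xi/q)$. Since $\omega=t^{1-n}T_{n-1}\cdots T_1U_1$ and $\omega^{-1}=T_1\cdots T_{n-1}U_n^{-1}$, we have
\[
(\omega\tilde F_\lambda)(\rho)=\xi,\qquad L(\omega\tilde F_\lambda)=\xi\ell_\lambda,\qquad
L(\omega^{-1}\tilde F_{\lambda'})=qt^{n-1}\xi^{-1}\ell_{\lambda'}.
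\]
The first equality and (c) show that $\omega\tilde F_\lambda=t^{1-n}\xi x_n\tilde F_{\lambda'}$. Thus $g=\tilde F_\lambda/x_1$ satisfies $\omega g=q^{-1}t^{1-n}\xi\tilde F_{\lambda'}$ and $L(g)=\ell_{\lambda'}$. By \eqref{e-rotate}, $L((A-x_1)g)=L((1-Bx_n)\omega g)$, that is,
\[
(1-B\xi/q)\,\ell_\lambda=(A-t^{1-n}\xi/q)\,\ell_{\lambda'}.
\]
The coefficient on the left is nonzero if $\lambda_1\geqslant1$, and the one on the right is nonzero if $\lambda_1\leqslant0$. So these relations determine $\ell_\lambda$ by induction on $\sum|\lambda_i|$. The values $\cL(\tilde F_\lambda)$ given by \eqref{e-L} satisfy the same relations.
\end{proof}

\section{Proof of the kernel lemma}\label{s-kernel}

Consider a word $\pi$ in the letters $\sX,\sY,\sD$. Reading from left to right, attach $x_1,\dots,x_n$ to the letters $\sX$ and $\sD$, and attach $y_1,\dots,y_N$ to the letters $\sY$ and $\sD$. We only use words for which the numbers of letters match. Define
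\[
[\pi]=\prod_{i,j}\frac{(qtu_{ij})_\infty}{(qu_{ij})_\infty}\,\phi_{ij},\qquad
\phi_{ij}=\begin{cases}
(1-tu_{ij})/(1-u_{ij})&\text{if $y_j$ comes before $x_i$},\\
u_{ij}/(1-u_{ij})&\text{if they share a letter},\\
1&\text{if $y_j$ comes after $x_i$}.
\end{cases}
\]
Then $K_l=[\sY^s\sX^r\sD^l]$. In the next lemma, $T^x$ and $T^y$ are the Hecke operators in the two $x$-variables, respectively the two $y$-variables, attached to the displayed letters.

\begin{lem}\label{l-rules}
The following rules hold.
\begin{enumerate}
\item[\emph{(R1)}] $[\cdots\sY\sX\cdots]-[\cdots\sX\sY\cdots]=(1-t)[\cdots\sD\cdots]$.
\item[\emph{(R2)}] $T^x[\cdots\sX\sX\cdots]=t[\cdots\sX\sX\cdots]$ and $T^y[\cdots\sY\sY\cdots]=t[\cdots\sY\sY\cdots]$.
\item[\emph{(R3)}] $T^x[\cdots\sX\sD\cdots]=[\cdots\sD\sX\cdots]$ and $T^y[\cdots\sD\sY\cdots]=[\cdots\sY\sD\cdots]$.
\item[\emph{(R4)}] $T^x[\cdots\sD\sD\cdots]=T^y[\cdots\sD\sD\cdots]$.
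\item[\emph{(R5)}] $\omega_x[\sX\pi]=[\pi\sX]$, $\omega_y[\sY\pi]=[\pi\sY]$ and $\omega_x\omega_y[\sD\pi]=[\pi\sD]$.
\end{enumerate}
\end{lem}

\begin{proof}
Rule (R1) is the identity $\frac{1-tu}{1-u}-1=\frac{(1-t)u}{1-u}$, and (R2) holds by symmetry. For (R3) and (R4), call the variables concerned $x_1,x_2,y_1,y_2$ and discard symmetric factors. Then (R3) becomes
\[
T^x(x_1-\theta)=x_2-t\theta,\qquad T^y\big(y_1(1-\theta y_2)\big)=y_2(1-t\theta y_1),
\]
with $\theta=zy_1$ and $\theta=z/x_1$ respectively. In (R4) the remaining factor is $(1-tu_{21})(1-u_{12})$. Its only nonsymmetric part is a symmetric multiple of $tx_1y_1+x_2y_2$, and both $T^x$ and $T^y$ send this to $tx_1y_2+tx_2y_1+(t-1)x_2y_2$.

Finally, the full factor of the pair $(x_i,y_j)$ is $(tu_{ij})_\infty/(u_{ij})_\infty$ if $y_j$ comes first, and is the same function of $qu_{ij}$ if $x_i$ comes first. This gives (R5).
\end{proof}

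Write $K=K_l$. We compare the operators first on the last $l$ variables and then on the others.

\medskip\noindent\emph{Step 1: $U_{r+j}K=Z_{s+j}K$ for $1\leqslant j\leqslant l$.}
We have
\[
Z_N^{-1}U_n=\omega_x\omega_y\,(T_1^y)^{-1}\cdots(T^y_{N-1})^{-1}\;T_1^x\cdots T^x_{n-1}.
\]
Operators in $x$ commute with operators in $y$. By (R4), the products $(T^y_{s+j})^{-1}T^x_{r+j}$ with $1\leqslant j<l$ fix $K$. By (R3), the remaining Hecke operators move the first $\sD$ to the front, giving $[\sD\sY^s\sX^r\sD^{l-1}]$. Then (R5) returns $K$. This proves the case $j=l$.

The other cases follow by descending induction, using $U_i=tT_i^{-1}U_{i+1}T_i^{-1}$, the same relation for $Z$, and (R4).

\medskip\noindent\emph{Step 2: $\sum_{j\leqslant s}Z_j^{-1}K=\big(\sum_{i\leqslant r}U_i^{-1}+t^{-n}+\cdots+t^{1-N}\big)K$.}
Suppose first that $r\geqslant1$. From
\[
U_1^{-1}=t^{1-n}\omega_x^{-1}T^x_{n-1}\cdots T^x_1,\qquad
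Z_s^{-1}=t^{-l}T^y_s\cdots T^y_{N-1}\,\omega_y\,(T^y_1)^{-1}\cdots(T^y_{s-1})^{-1}
\]
and (R2), (R3), (R5) we obtain
\[
t^lU_1^{-1}K=[\sX\sY^s\sX^{r-1}\sD^l],\qquad t^{N-1}Z_s^{-1}K=[\sY^{s-1}\sX^r\sY\sD^l].
\]
Put $H=[\sY^{s-1}\sD\sX^{r-1}\sD^l]$. Move the displaced letter back one place at a time by (R1), and rewrite each term by (R3). This gives
\begin{align}
K-t^lU_1^{-1}K&=(1-t)\sum_{j=1}^s(T_j^y)^{-1}\cdots(T_{s-1}^y)^{-1}H,\label{e-U}\\
K-t^{N-1}Z_s^{-1}K&=(1-t)\sum_{i=1}^r(T_{i-1}^x)^{-1}\cdots(T_1^x)^{-1}H.\label{e-Z}
\end{align}
By (b) and (R2), for $i\leqslant r$ and $j\leqslant s$,
\begin{equation}\label{e-move}
U_i^{-1}K=(T^x_{i-1})^{-1}\cdots(T^x_1)^{-1}U_1^{-1}K,\qquad
Z_j^{-1}K=T^y_j\cdots T^y_{s-1}Z_s^{-1}K.
\end{equation}

Let $\cS$ be the product of the symmetrizers in $x_1,\dots,x_r$ and in $y_1,\dots,y_s$, and let $\tau_m=1+t^{-1}+\cdots+t^{1-m}$. The sums $\sum_{i\leqslant r}U_i^{-1}K$ and $\sum_{j\leqslant s}Z_j^{-1}K$ are fixed by $\cS$, by (b). By \eqref{e-move} they therefore equal $\tau_r\cS U_1^{-1}K$ and $t^{s-1}\tau_s\cS Z_s^{-1}K$. Applying $\tau_r\cS$ to \eqref{e-U} and $\tau_s\cS$ to \eqref{e-Z}, we find
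\[
\tau_rK-t^l\sum_{i\leqslant r}U_i^{-1}K=(1-t)\tau_r\tau_s\,\cS H=\tau_sK-t^l\sum_{j\leqslant s}Z_j^{-1}K.
\]
This is the assertion. If $r=0$, then $t^{N-1}Z_s^{-1}K=K$, and the assertion follows at once from \eqref{e-move}.

\begin{proof}[Proof of Lemma \ref{l-kernel}]
(i) Expand each coefficient of $K$ in the basis $F_\lambda(x)E_\nu(y)$, and suppose that the pair $(\lambda,\nu)$ occurs. By Step 1, the last $l$ entries of $\spv\lambda$ and $\spv{-\nu}$ agree. Distinct monomials in $q,t$ are linearly independent over $\mathbb Q$. So Step 2 shows that the first $s$ entries of $\spv{-\nu}$ are a rearrangement of $t^n,\dots,t^{N-1},\spv\lambda_1,\dots,\spv\lambda_r$. Hence the two operators in (i) have the same eigenvalue on $F_\lambda(x)E_\nu(y)$.

(ii) For $l=0$ the product $K_0(x,\rho_N)$ telescopes to $G$. Now let $l<n$. By (R3), $H=T_1^x\cdots T^x_{r-1}K_{l+1}$. Set $y=\rho_N$ in \eqref{e-U}, using \eqref{e-rho}, and apply $t^{r-1}(T^x_{r-1})^{-1}\cdots(T^x_1)^{-1}$. By \eqref{e-move} we get
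\[
(1-t^{n-1}U_r^{-1})K_l(x,\rho_N)=t^{n-N}(1-t^{N-l})K_{l+1}(x,\rho_N).
\]
The claim follows by induction on $l$.
\end{proof}

\section{Proof for the special values}\label{s-special}

\begin{proof}[Proof of Lemma \ref{l-special}]
Let $w=t^N$, $\nu=(\mu_{l+1},\dots,\mu_N,\mu_1+1,\dots,\mu_l+1)$ and
\[
Q(y)=y_{s+1}\cdots y_N\,P_\mu[qy_{s+1},\dots,qy_N\mid y_1+\cdots+y_s]=(y_N\omega)^lP_\mu.
\]
By (c), (f) and $\omega T_{j+1}=T_j\omega$, the polynomial $Q$ is a multiple of $\cS E_\nu$, where $\cS$ acts on $y_1,\dots,y_s$. Since $K_l$ is symmetric in these variables, (b), \eqref{e-rho} and \eqref{e-dual} give
\begin{equation}\label{e-QZ}
(Q(Z)K_l)(x,\rho_N)=Q(\rho_N)\,K_l(x,\spv{-\nu}).
\end{equation}
We have $\Theta=c(t^n+\cdots+t^{N-1})$ and $A=cw$. By homogeneity,
\begin{align}
f_\mu(cx)&=c^{|\mu|}(-t^{1-n})^l\,Q(t^n,\dots,t^{N-1},x_1,\dots,x_n)\prod_{i>r}(1-t^{n-1}/x_i),\nonumber\\
c^{|\mu|}Q(\rho_N)&=w^l\,t^{-\binom{l+1}2-n|\mu|}\,\hP_\mu(A\rho).\label{e-Qrho}
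\end{align}
Apply part (ii) of the kernel lemma, then part (i), and then \eqref{e-QZ}. We obtain
\begin{equation}\label{e-almost}
f_\mu(cU)G=(-1)^lt^{-\binom l2-n|\mu|}\,\hP_\mu(A\rho)\prod_{j=0}^{l-1}(1-wt^{-j})\cdot K_l(x,\spv{-\nu}).
\end{equation}

It remains to evaluate \eqref{e-K} at $y=\spv{-\nu}$. Order the indices $j$ by decreasing $\nu_j$, breaking ties by increasing $j$. If $j$ has rank $h$ in this order, then $y_j=q^{-\nu_j}t^{h-1}$. For fixed $i$, the numbers $\epsilon_{ij}\in\{0,1\}$ increase weakly with $j$. Hence the numbers $\nu_j-\epsilon_{ij}$ decrease weakly with the rank. They are also a rearrangement of $\kappa^{(i-1)}$, so $\nu_j-\epsilon_{ij}=\kappa_h^{(i-1)}$. Therefore
\[
\frac{K_l(x,y)}{G(x)}=\prod_{j=1}^l\frac{zy_{s+j}}{x_{r+j}}\prod_{i=1}^n\prod_{h=1}^N
\frac{\big(zt^hq^{-\kappa_h^{(i-1)}}/x_i\big)_{\kappa_h^{(i-1)}}}{\big(zt^{h-1}q^{-\kappa_h^{(i)}}/x_i\big)_{\kappa_h^{(i)}}}.
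\]
Now use \eqref{e-flip}. Each box of $\kappa^{(i-1)}$ produces a factor $t$, and $\sum_i|\kappa^{(i-1)}|=n|\mu|+\binom l2$. For $i=r+j$, the extra box of $\kappa^{(i)}$ produces $-x_{r+j}/(zy_{s+j})$. Thus
\[
K_l(x,\spv{-\nu})=(-1)^lt^{n|\mu|+\binom l2}\,G\,\Phi_{J_0},
\]
and \eqref{e-almost} becomes \eqref{e-goal}.
\end{proof}

\begin{remark}\label{r-eval}\rm
The product formula for $F_\lambda(\rho)$ is Cherednik's; see \cite[Section 3]{Marshall}. For $\hP_\mu$, note that $(\omega E_\eta)(\rho_N)=E_\eta(\rho_N)/\spv{-\eta}_1$ by (a) and \eqref{e-rho}. Using this $l$ times, together with (c), turns \eqref{e-Qrho} into
\[
\hP_\mu(A\rho)=\frac{(t/B)^{|\mu|}\,t^{\binom l2}}{\spv{-\mu}_1\cdots\spv{-\mu}_l}\,P_\mu(\rho_N)\qquad(w=t^N).
\]
The principal specialization $P_\mu(\rho_N)$ is an explicit product \cite[Section 5]{CL}. It is a polynomial in $t^N$, and replacing $t^N$ by $w$ gives $\hP_\mu(A\rho)$ in general.
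\end{remark}

\section{Arbitrary subsets of the variables}\label{s-subset}

\begin{proof}[Proof of Theorem \ref{t-subset}]
Write $x_J=\prod_{i\in J}x_i$. We claim that
\begin{equation}\label{e-J}
(T_JR_\mu)^\vee=t^{-\binom l2}\,\hP_\mu(A\rho)\prod_{j=0}^{l-1}(1-wt^{-j})\cdot x_J\Phi_J.
\end{equation}
The theorem then follows from \eqref{e-transform}, \eqref{e-cancel} and Lemma \ref{l-L}.

We begin with $J=J_0$. By induction on $l$,
\[
U_{r+1}\cdots U_n=t^{\binom l2}\omega^l\,(T_l\cdots T_{n-1})\cdots(T_2\cdots T_{r+1})(T_1\cdots T_r).
\]
Indeed, on multiplying on the right by $U_r$, the last letters of the brackets cancel $T_r^{-1}\cdots T_{n-1}^{-1}$, and $\omega$ moves to the left by $T_i\omega=\omega T_{i+1}$. The product of the brackets is $T_{J_0}$ written backwards. Also $\omega^l(R_\mu W_0)=\hP_\mu W_l$ by \eqref{e-rotate}. Hence \eqref{e-adjoint} gives, after any specialization,
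\[
L(F_\lambda\,T_{J_0}R_\mu)=t^{-\binom l2}\prod_{i>r}\spv\lambda_i\cdot L\big((\omega^{-l}F_\lambda)R_\mu\big)
=t^{-\binom l2}\prod_{i>r}\spv\lambda_i\cdot L(F_\lambda f_\mu).
\]
The specializations are Zariski dense, so the outer equality holds for $\cL$. The points $\spv\lambda$ are Zariski dense too, so \eqref{e-transform} gives $(T_{J_0}R_\mu)^\vee=t^{-\binom l2}x_{J_0}f_\mu^\vee$. By \eqref{e-goal}, this is \eqref{e-J} for $J_0$.

Next let $i\in J$ and $i+1\notin J$, where $i<n$, and let $J'$ arise from $J$ by replacing $i$ with $i+1$. Then $T_{J'}=T_iT_J$. Since $G$ is symmetric, (b) gives $(T_if)^\vee=T_i(f^\vee)$. Suppose that the box added at step $i$ for $J$ lies in row $h$, and put $\theta=Bq^{\kappa_h^{(i-1)}}t^{1-h}$. Up to a common factor symmetric in $x_i,x_{i+1}$, the functions $x_J\Phi_J$ and $x_{J'}\Phi_{J'}$ are
\[
x_i(1-\theta x_{i+1}/t)\qquad\text{and}\qquad x_{i+1}(1-\theta x_i).
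\]
The operator $T_i$ sends the first to the second. So \eqref{e-J} for $J$ is equivalent to \eqref{e-J} for $J'$. Such moves connect every $J$ to $J_0$.
\end{proof}

For $\alpha,\beta,\gamma>0$ let $\mathbb E$ be the average over $[0,1]^n$ with density proportional to
\[
\prod_ix_i^{\alpha-1}(1-x_i)^{\beta-1}\prod_{i<j}|x_i-x_j|^{2\gamma}.
\]
Put $\sigma=\alpha+\beta+(n-1)\gamma$ and $u^{\overline m}=u(u+1)\cdots(u+m-1)$. In the next statement, $F_\lambda$ and $P_\mu$ denote the Jack limits, with $t=q^\gamma$ and $q\to1$.

\begin{cor}\label{c-Selberg}
For $\lambda\in\mathbb N^n$, an $l$-partition $\mu$ and $J=\{p_1<\cdots<p_l\}$,
\begin{multline*}
\mathbb E\Big(F_\lambda\,P_\mu\Big[x_{p_1},\dots,x_{p_l}\Bigm|\sum_{i\notin J}x_i+\tfrac\beta\gamma-1\Big]\prod_{i\in J}(1-x_i)\Big)
=F_\lambda(1^n)\,P_\mu\big[1^l\bigm| n-l+\tfrac\beta\gamma-1\big]\\
\times\prod_{i=n-l}^{n-1}(\beta+i\gamma)
\prod_{i=1}^n\bigg(\frac{(\alpha+d_i\gamma)^{\overline{\lambda_i}}}{(\sigma+d_i\gamma)^{\overline{\lambda_i+\kappa_1^{(i)}}}}
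\prod_{j\geqslant1}\big(\sigma+(d_i-j)\gamma+\lambda_i+\kappa^{(i)}_{j+1}\big)^{\overline{\kappa_j^{(i-1)}-\kappa_{j+1}^{(i)}}}\bigg).
\end{multline*}
\end{cor}

\begin{proof}
Put $t=q^\gamma$, $A=q^{\beta-\sigma}$, $B=q^\sigma$ and let $q\to1$. The right side of \eqref{e-L} tends to
\[
F_\lambda(1^n)\prod_i(\alpha+d_i\gamma)^{\overline{\lambda_i}}\big/(\sigma+d_i\gamma)^{\overline{\lambda_i}},
\]
which is $\mathbb E(F_\lambda)$ by \cite[Section 2.2]{BF}. By triangularity, $\cL$ tends to $\mathbb E$ on polynomials. Moreover $T_i\to s_i$, and every power sum of $\Theta$ tends to $\beta/\gamma-1$. Now use \eqref{e-J}, \eqref{e-transform} and \eqref{e-cancel}.
\end{proof}

\section{Proof of the converse}\label{s-converse}

\begin{proof}[Proof of Theorem \ref{t-converse}]
The condition is sufficient by Theorem \ref{t-main} with $\lambda=0$, $\mu=0$ and $b$ replaced by $b+v_1$.

For necessity, note that $C_v=\cL\big(\prod_i(Bx_i)_{v_i}\big)$. Put $u=AB$ and $g(x)=\prod_i(ux_i)_{v_i}$. We expand $C_v$ in powers of $B$ with $u$ fixed. By \eqref{e-L},
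\[
\cL(F_\lambda)=F_\lambda(A\rho)\Big(1+B\,\frac{1-t^{1-n}/u}{1-q}\sum_i\big(t^{i-1}-\spv\lambda_i\big)+O(B^2)\Big).
\]
Expanding $g$ in the basis $F_\lambda$, we get
\[
C_v=g(\rho)\bigg(1+B\,\frac{1-t^{1-n}/u}{1-q}\Big(\frac{1-t^n}{1-t}-\frac{S}{g(\rho)}\Big)+O(B^2)\bigg),
\qquad S=\sum_i(U_ig)(\rho).
\]
Suppose that $C_v$ factors. After extracting monomials, each binomial has the form $1-\theta u^iB^j$ with $j\geqslant0$. So the coefficient of $B$ inside the large parentheses is a Laurent polynomial in $u$. Consequently
\begin{equation}\label{e-test}
S\text{ vanishes at every zero $u\neq t^{1-n}$ of }g(\rho)=\prod_i(ut^{i-1})_{v_i}.
\end{equation}

Let $\varepsilon_j$ be the $j$-th unit vector, so that $\spv{\varepsilon_j}=(1,\dots,t^{j-2},qt^{n-1},t^{j-1},\dots,t^{n-2})$. Starting from $F_{\varepsilon_1}=x_1$, fact (c) gives $F_{\varepsilon_j}=x_j+\frac{1-t}{1-qt^{n-j+1}}(x_1+\cdots+x_{j-1})$. Hence
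\[
x_1+\cdots+x_n=\sum_{j=1}^nc_j\frac{F_{\varepsilon_j}}{F_{\varepsilon_j}(\rho)},\qquad
c_j=\frac{t^{n-j}(1-q)(1-qt^n)}{(1-qt^{n-j})(1-qt^{n-j+1})}.
\]
By \eqref{e-dual},
\begin{equation}\label{e-S}
S=\sum_{j=1}^nc_j\,(uqt^{n-1})_{v_j}\prod_{i<j}(ut^{i-1})_{v_i}\prod_{i>j}(ut^{i-2})_{v_i}.
\end{equation}
Below, degree means the order of growth as $t\to\infty$. The degree of $c_j$ is $j-1$.

\medskip\noindent
Case 1: $v$ is not weakly increasing. Let $p$ be the least index with $v_p>v_{p+1}$, and take $u=q^{-v_{p+1}}t^{1-p}$. This is a zero of $g(\rho)$, and $u\ne t^{1-n}$. The terms of \eqref{e-S} with $j>p$ vanish. The terms with $j\leqslant p$ share the nonzero factor $\prod_{i>p}(ut^{i-2})_{v_i}$. After its removal, the $j$-th term has degree $j-1+(n-p)v_j$. These degrees increase strictly with $j$, so $S\neq0$. This contradicts \eqref{e-test}.

\medskip\noindent
Case 2: $v$ is weakly increasing and $v_n\geqslant v_1+2$. Take $u=q^{-v_1-1}t^{1-n}$, which is again a zero of $g(\rho)$ other than $t^{1-n}$. The $j$-th term of \eqref{e-S} contains the factor $(q^{-v_1})_{v_j}$, so it vanishes unless $v_j=v_1$. If $v_j=v_1$, the term is nonzero and has degree $j-1$. So $S\neq0$, again contradicting \eqref{e-test}.
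\end{proof}

\end{document}
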